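\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\diam}{\operatorname{diam}}

\title[A growth dichotomy for actions with contracting elements]{A growth dichotomy for proper actions with contracting elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a non-elementary group $G$ act properly on a proper geodesic space, with a contracting element and with finite critical exponent $\delta$. We prove that the orbit growth is purely exponential exactly when $G$ is of divergent type and its excursions away from an orbit satisfy the Dal'bo--Otal--Peign\'e condition. In all other cases the ball of radius $n$ contains $o(e^{\delta n})$ orbit points. The first statement extends a theorem of Yang from cusp-uniform actions on hyperbolic spaces, and the second extends Roblin's dichotomy to coarse geometry. We also compute the growth when it is not purely exponential: always on average, and at every radius if the excursions grow regularly. The proofs rest on a system of coarse renewal inequalities and on a sumset argument.
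\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a group, not virtually cyclic, acting properly by isometries on a proper geodesic space $(X,d)$. Fix $o\in X$ and write
$$|g|=d(o,go),\qquad N(n)=\sharp\{g\in G:|g|\le n\},\qquad \delta=\limsup_{n\to\infty}\frac{\log N(n)}{n}.$$
The action is of \textit{divergent type} if $\sum_g e^{-\delta|g|}=\infty$, and of \textit{convergent type} otherwise. Its orbit growth is \textit{purely exponential} if $N(n)\asymp e^{\delta n}$.

Yang \cite{Y1} studied cusp-uniform actions of divergent type on hyperbolic spaces. He proved that their growth is purely exponential if and only if every maximal parabolic subgroup $P$ satisfies the condition $\sum_{p\in P}|p|e^{-\delta|p|}<\infty$ of Dal'bo, Otal and Peign\'e \cite{DOP}. In this paper we remove both the hyperbolicity of the space and the cusp-uniformity of the action, and we describe the growth when the condition fails.

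\begin{defn}
A closed set $Y\subset X$ is \textit{$C$-contracting}, where $C>0$, if the nearest point projection to $Y$ of any geodesic $\gamma$ with $d(\gamma,Y)\ge C$ has diameter at most $C$. An element $g$ is \textit{contracting} if $n\mapsto g^no$ is a quasi-isometric embedding of $\mathbb Z$ with contracting image.
\end{defn}

\textbf{Throughout, $G$ contains a contracting element and $0<\delta<\infty$.} This covers non-elementary discrete isometry groups of proper hyperbolic spaces, discrete groups with a rank one element on proper CAT(0) spaces, and subgroups of mapping class groups with two independent pseudo-Anosov elements acting on Teichm\"uller space, as long as $\delta$ is finite. See \cite{Y2}. Finite generation is not assumed.

\subsection{Excursions and renewal inequalities}
The role of the parabolic subgroups is played by a set considered in \cite{ACT,PS,Y2}. Let $\mathcal O_M$ consist of the elements $h\in G$ such that some geodesic from $B(o,M)$ to $B(ho,M)$ has no interior point within distance $M$ of $Go$.

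\begin{conv}\label{convE}
The letter $E$ denotes either
\begin{enumerate}
\item the set $\mathcal O_M$ for any $M\ge C$, where $C$ is the contraction constant fixed in \S\ref{ssbarrier}; or
\item for a cusp-uniform action on a hyperbolic space, the union of $\{1\}$ and of representatives $P_1,\dots,P_k$ of the conjugacy classes of maximal parabolic subgroups.
\end{enumerate}
The \emph{DOP condition} is the inequality $\sum_{h\in E}|h|e^{-\delta|h|}<\infty$.
\end{conv}

For integers $n\ge0$ we normalize the two growth functions by
$$u_n=e^{-\delta n}N(n),\qquad f_n=e^{-\delta n}\,\sharp\{h\in E:|h|\le n\},$$
and we put
$$\bar f_n=\sum_{j\ge n}f_j,\qquad \hat f_n=(n+1)f_n,\qquad m_n=\sum_{j\le n}\bar f_j,\qquad \ell_n=\sum_{j\le n}\hat f_j.$$
We shall see that these numbers are finite and that
\begin{equation}\label{mE}
m_n\asymp\sum_{h\in E}\big(1+\min\{|h|,n\}\big)e^{-\delta|h|}.
\end{equation}
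Thus the DOP condition says that $m_n$ is bounded.

Our tool is the fact that $u$ behaves like the renewal sequence of $f$, up to multiplicative constants and bounded shifts. Here $*$ denotes convolution.

\begin{prop}[see Proposition \ref{renewal}]
We have $u*\bar f\prec1$, and $u*\bar f\asymp1$ if $G$ is of divergent type. Moreover, for some integer $K$,
$$(u*\hat f*u)_n\prec(n+1)u_{n+K},\qquad (n+1)u_n\prec(u*\hat f*u)_{n+K}.$$
\end{prop}

If a geodesic is cut into all of its excursions, a constant is lost at every cut. We cut out only the excursion that is in progress at a given time, so the losses do not accumulate. No measure on a boundary is needed.

\subsection{The dichotomy for purely exponential growth}
As in \cite{Y1}, let $\Omega_r(go,n,\Delta)$ be the set of $g'\in G$ such that $\big||g'|-|g|-n\big|\le\Delta$ and some geodesic $[o,g'o]$ meets $B(go,r)$. The growth \textit{in cones} is purely exponential if, for some $r,\Delta>0$, these sets have cardinality $\asymp e^{\delta n}$ uniformly in $g$. Here is the main result.

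\begin{thm}\label{main}
Let a non-virtually cyclic group $G$ act properly on a proper geodesic space with a contracting element, and let $0<\delta<\infty$. The following are equivalent.
\begin{enumerate}
\item $G$ is of divergent type and the DOP condition holds.
\item The orbit growth is purely exponential.
\item The growth in cones is purely exponential.
\item $\limsup_{n\to\infty}e^{-\delta n}N(n)>0$.
\end{enumerate}
In particular, either $N(n)\asymp e^{\delta n}$ or $N(n)=o(e^{\delta n})$.
\end{thm}

For a cusp-uniform action with at least one cusp, orbit points may be replaced by horoballs in (2) and (4), by Lemma \ref{horo}. The implication $(4)\Rightarrow(1)$ strengthens \cite{Y1} already for those actions: there, failure of the DOP condition only gives $\liminf u_n=0$.

Let us compare with other work. For actions with a contracting element, Yang \cite[Theorem B]{Y2} proved that $u_n\prec1$. He obtained $u_n\asymp1$ for statistically convex-cocompact actions, in which $f_n$ decays exponentially. That hypothesis is not necessary, by the examples in \cite{Pei}. Conditions of the same kind are studied under the name of strong positive recurrence by Coulon \cite{Cou} and, for the finiteness of Bowen--Margulis--Sullivan (BMS) measures of convergence groups, by Wen \cite{Wen}.

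For CAT($-1$) spaces with non-arithmetic length spectrum, Roblin \cite{Rob} showed that $e^{-\delta n}N(n)$ converges, and that the limit is positive exactly when the BMS measure is finite. Link \cite{Link} obtained counterparts for rank one groups of CAT(0) spaces. For manifolds of pinched negative curvature, Pit and Schapira \cite{PS} proved that a condition of the form (1) characterizes the finiteness of that measure. Together, \cite{PS} and \cite{Rob} give the model for Theorem \ref{main}. They depend on the ergodic theory of the geodesic flow. To our knowledge, Theorem \ref{main} is new even for general proper actions on hyperbolic spaces.

\subsection{Growth which is not purely exponential}
On average, the growth is determined by the excursions and by the divergence type, with no further hypothesis.

\begin{thm}\label{average}
If $G$ is of divergent type, then
$$\sum_{|g|\le n}e^{-\delta|g|}\asymp\frac{n+1}{m_n}.$$
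If $G$ is of convergent type, then $\sum_{g\in G}(1+\min\{|g|,n\})e^{-\delta|g|}\asymp m_n$.
\end{thm}

In particular the order of $m_n$, and hence the DOP condition, does not depend on $o$ or on the choice made in Convention \ref{convE}.

For estimates at each radius we ask for some regularity. A positive sequence $f$ is \textit{doubling} if $f_k\asymp f_n$ uniformly for $n\le k\le2n$. We call it \textit{coarsely subexponential} if
\begin{equation}\label{subexp}
\sup_{k\in\mathbb Z}\limsup_{n\to\infty}\frac{f_{n+k}}{f_n}<\infty,\qquad
\lim_{T\to\infty}\limsup_{n\to\infty}\frac1{f_n}\sum_{k=T}^{n-T}f_kf_{n-k}=0.
\end{equation}
This holds for summable doubling sequences, and for $f_n\asymp\exp(-n^\theta)$ with $0<\theta<1$.

\begin{thm}\label{pointwise}\leavevmode
\begin{enumerate}
\item Let $G$ be of divergent type and $\hat f\prec\bar f$. Then $u_n\prec1/m_n$. Moreover, $u_n\asymp1/m_n$ if and only if $m_n\prec\ell_n$.
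\item Let $G$ be of divergent type and $f$ doubling. Then $n^2f_n/m_n^2\prec u_n\prec\ell_n/m_n^2$.
\item Let $G$ be of convergent type and $f$ coarsely subexponential. Then $u_n\asymp f_n$.
\end{enumerate}
\end{thm}

This settles the regularly varying case for all exponents.

\begin{cor}\label{table}
Suppose that $\sharp\{h\in E:|h|\le n\}\asymp e^{\delta n}n^{-1-\beta}L(n)$ with $L$ slowly varying. Then $\beta\ge0$. If $G$ is of convergent type, then $N(n)\asymp e^{\delta n}n^{-1-\beta}L(n)$. If $G$ is of divergent type, then
$$
e^{-\delta n}N(n)\asymp
\begin{cases}
1,&\beta>1,\\[2pt]
\big(\sum_{k=1}^nL(k)/k\big)^{-1},&\beta=1,\\[2pt]
n^{\beta-1}/L(n),&0<\beta<1,\\[2pt]
n^{-1}L(n)\big(\sum_{k\ge n}L(k)/k\big)^{-2},&\beta=0.
\end{cases}
$$
For a cusp-uniform action, the same estimates hold for the number of horoballs within distance $n$ of $o$.
\end{cor}

Earlier estimates of this kind concern special geometrically finite groups of Hadamard manifolds, and use a symbolic coding. Dal'bo, Peign\'e, Picaud and Sambusetti \cite{DPPS} treat certain divergent groups with $\beta>1/2$. Vidotto \cite{Vid} treats divergent Schottky groups with $0<\beta\le1$. Peign\'e, Tapie and Vidotto \cite{PTV} treat convergent Schottky groups with $0<\beta<1$, and leave open the range $\beta\ge1$. Corollary \ref{table} gives the order of growth for every cusp-uniform action with regularly varying cusps, including that range.

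We do not obtain asymptotic equivalents as in \cite{Rob,Vid,PTV}. These can fail in coarse geometry, as noted in \cite{Y1}. Nor do we recover the feature of \cite{DPPS} that for $\beta>1/2$ a hypothesis on the tail $\bar f$ alone is enough.

\begin{rem}[on the proofs]
Barriers and the extension lemma of Section \ref{Sprelim} come from \cite{Y2}, and the latter goes back to \cite{AL}. The formulas have classical models for exact renewal sequences: \cite{EFP} for the dichotomy, \cite{Eri} for Theorem \ref{average}, and \cite{GL,Don,Nag,CNW} for Theorem \ref{pointwise}. The condition $\hat f\prec\bar f$ is Doney's. Since we have only inequalities, those theorems cannot be applied, and we give direct proofs. The last step in Section \ref{Ssumset} was suggested by Fish's theorem \cite{Fish} that infinite approximate subgroups of $\mathbb Z$ have bounded gaps.
\end{rem}

\subsection{Organization of the paper}
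Section \ref{Sprelim} contains the geometric preparation, and Section \ref{Srenewal} derives the renewal inequalities. Theorems \ref{average} and \ref{pointwise} are proved in Section \ref{Sgrowth}. Section \ref{Ssumset} shows that $u_n\to0$ when the DOP condition fails. Theorem \ref{main} is deduced in Section \ref{Smain}.

\section{Preliminaries}\label{Sprelim}

\subsection{Notations and conventions}
\begin{enumerate}
\item Balls $B(x,r)$ and neighborhoods $N_r(Y)$ are closed. Geodesics have unit speed. A geodesic may be a single point, in which case it has no interior point.
\item We write $\|g\|=\lceil|g|\rceil$, $G_n=\{g\in G:\|g\|=n\}$ and $E_n=E\cap G_n$.
\item Sequences are indexed by integers $n\ge0$, and $(x*y)_n=\sum_{i=0}^nx_iy_{n-i}$.
\item The relation $x\prec y$ means $x\le cy$ for a constant $c$ independent of the running variables, and $x\asymp y$ means $x\prec y\prec x$.
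\item Any ball of radius $R$ contains $go$ for at most $N(2R)$ elements $g$. We refer to this as \textit{properness}.
\end{enumerate}

\subsection{Projections and barriers}\label{ssbarrier}
We quote the following fact from \cite[Section 2]{Y2}. The group $G$ contains three pairwise independent contracting elements $c_1,c_2,c_3$. In particular, the sets $Y_i=\langle c_i\rangle o$ satisfy
$$\diam\big(N_R(Y_i)\cap N_R(Y_j)\big)<\infty\qquad(i\ne j,\ R\ge0).$$
Fix $C>0$ such that all three sets are $C$-contracting. When a closed set $Y$ is understood, $\pi x$ denotes an arbitrary nearest point of $Y$ to $x$.

\begin{lem}\label{proj}
Let $Y$ be $C$-contracting and let $\gamma$ be a geodesic from $x$ to $y$.
\begin{enumerate}
\item If $d(\pi x,\pi y)>C$, then $\gamma$ meets $N_C(Y)$. Whenever $\gamma$ meets $N_C(Y)$, its first and last points $p,q$ there satisfy $d(p,\pi x)\le2C$ and $d(q,\pi y)\le2C$.
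\item $d(\pi x,\pi y)\le d(x,y)+4C$.
\item If $x,y\in N_C(Y)$, then $\gamma\subset N_{3C}(Y)$.
\end{enumerate}
\end{lem}
\begin{proof}
The first claim follows from the definition. If $p=x$, then $d(p,\pi x)\le C$. Otherwise the subsegment $[x,p]$ has distance exactly $C$ from $Y$, so $d(\pi x,\pi p)\le C$ and $d(p,\pi p)=C$. The same applies to $q$. This proves (1), and (2) follows. For (3), a component of $\gamma\setminus N_C(Y)$ has endpoints at distance $C$ from $Y$, with projections at most $C$ apart. So its length is at most $3C$.
\end{proof}

A subsegment $[p,q]$ of a geodesic is called a \textit{barrier} if $d(p,q)>7C$ and $p,q\in N_C(gY_i)$ for some $g\in G$ and some $i$. A barrier forces all geodesics with nearby endpoints to visit the orbit.

\begin{lem}\label{persist}
Suppose a geodesic $\gamma$ from $x$ to $y$ contains a barrier at distance more than $3R+16C$ from both $x$ and $y$. Then every geodesic from $B(x,R)$ to $B(y,R)$ has an interior point in $N_C(Go)$.
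\end{lem}
\begin{proof}
Let $Y=gY_i\subset Go$ be the set attached to the barrier, and let $x'\in B(x,R)$ and $y'\in B(y,R)$. Note that $x'\ne y'$. If a geodesic $[x',y']$ has no interior point in $N_C(Y)$, then $d(\pi x',\pi y')\le C$. So it is enough to show that $d(\pi x',\pi y')>C$.

Let $p,q$ be the first and last points of $\gamma$ in $N_C(Y)$. By Lemma \ref{proj},
$$d(\pi x,\pi y)\ge d(p,q)-4C>3C.$$
If both $x$ and $y$ have distance at least $R+C$ from $Y$, contraction gives $d(\pi x,\pi x')\le C$ and $d(\pi y,\pi y')\le C$, and we are done. Otherwise, say $d(x,Y)<R+C$. Then $d(x,p)<R+3C$, while $d(x,q)>3R+16C$. Hence $d(\pi x,\pi y)>2R+9C$, and Lemma \ref{proj}(2) yields $d(\pi x',\pi y')>2R+9C-2(R+4C)=C$.
\end{proof}

\subsection{An extension lemma}
We use the following form of the extension lemma of \cite{Y2}.

\begin{lem}\label{extension}
There are constants $r,D>0$ and elements $\tau_1,\tau_2,\tau_3$ with $|\tau_i|\le D$ having the following property. For any $a,b\in G$ one can choose $\tau\in\{\tau_1,\tau_2,\tau_3\}$ so that $a\star b:=a\tau b$ satisfies:
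\begin{enumerate}
\item every geodesic from $o$ to a point of $B((a\star b)o,r)$ meets $B(ao,r)$ and contains a barrier lying in $B(ao,D)$;
\item $\big||a\star b|-|a|-|b|\big|\le D$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $B_0=2C+\max_{i\ne j}\diam(N_{3C}(Y_i)\cap N_{3C}(Y_j))$. For any $x\in X$, at most one $Y_i$ has a nearest point to $x$ outside $B(o,B_0)$. Indeed, suppose that both $Y_i$ and $Y_j$ do. The last points of a geodesic $[o,x]$ in $N_C(Y_i)$ and in $N_C(Y_j)$ are then farther than $B_0-2C$ from $o$. By Lemma \ref{proj}(3), the earlier of the two lies in $N_{3C}(Y_i)\cap N_{3C}(Y_j)$. So does $o$, a contradiction.

Put $r=B_0+2C$, and let $\tau_i$ be a power of $c_i$ with $|\tau_i|>2B_0+r+15C$. Given $a,b$, choose $i$ so that the projections of $a^{-1}o$ and $bo$ to $Y_i$ lie in $B(o,B_0)$. Set $\tau=\tau_i$ and $Y=aY_i=a\tau Y_i$. For $x\in B(a\tau bo,r)$, the projections to $Y$ satisfy
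$$d(\pi o,ao)\le B_0,\qquad d(\pi x,a\tau o)\le B_0+r+4C.$$
Hence $d(\pi o,\pi x)>11C$. The first and last points $p,q$ of any geodesic $[o,x]$ in $N_C(Y)$ therefore satisfy
$$d(p,q)>7C,\qquad d(p,ao)\le r,\qquad d(q,a\tau o)\le B_0+r+6C.$$
This gives (1) for large $D$. Taking $x=a\tau bo$ gives $|a\tau b|\ge|a|+|\tau b|-2r$, and (2) follows after enlarging $D$.
\end{proof}

We fix one choice of $a\star b$ for each pair, and take $D$ to be an integer.

\begin{lem}\label{super}
There is an integer $\Delta_0\ge1$ such that, for all integers $n,i,j\ge0$,
$$N(n+\Delta_0)\ge2N(n),\qquad N(i)N(j)\prec N(i+j+D).$$
\end{lem}
\begin{proof}
Given $a\star b$ and $\|a\|$, Lemma \ref{extension}(1) confines $ao$ to a ball of bounded radius. By properness, $\sharp G_i\cdot N(j)\prec N(i+j+D)$. As $\delta>0$, the numbers $\sharp G_i$ are unbounded, which gives the first claim. Consequently $N(i)\le2\sum_{i-\Delta_0<k\le i}\sharp G_k$, and the second claim follows.
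\end{proof}

\subsection{Excursion sets and horoballs}
We first recall the standard geometry of a cusp-uniform action; see \cite[Sections 5 and 6]{Bow}, \cite{Hru} and \cite{Y1}. The invariant system $\mathbb U$ of open horoballs can be taken pairwise disjoint and disjoint from $Go$. It consists of the translates of $U_1,\dots,U_k$, where $U_i$ has stabilizer $P_i$. Let $Z$ be the union of the geodesics with endpoints in $Go$ or in the limit set. For large $R$ the following hold.
\begin{itemize}
\item[(a)] A point of $Z$ lying in no horoball of $\mathbb U$ belongs to $N_R(Go)$.
\item[(b)] $Z\cap\partial U_i\subset N_R(P_io)$.
\item[(c)] For $p\in P_i$, a geodesic $[o,po]$ meets $N_C(Go)$ only within distance $R$ of its endpoints.
\end{itemize}
Items (a) and (b) express cocompactness on the thick part and on the horospheres. For (c), a horofunction which increases towards the center of $U_i$ is bounded on $P_io$ and bounded above on $N_C(Go)$. On $[o,po]$ it equals the distance to the nearer endpoint, up to a bounded error.

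The next lemma contains all that we use about $E$.

\begin{lem}\label{excursion}
In both cases of Convention \ref{convE}, we have $1\in E$, and there is $R$ with the following properties.
\begin{itemize}
\item[(E1)] For each $h\in E$, some geodesic from $B(o,R)$ to $B(ho,R)$ has no interior point in $N_C(Go)$.
\item[(E2)] For each geodesic $\gamma$ from $o$ to $go$ and each $t\in[0,|g|]$, there are $t_-\le t\le t_+$, $a\in G$ and $h\in E$ with $d(\gamma(t_-),ao)\le R$ and $d(\gamma(t_+),aho)\le R$.
\end{itemize}
\end{lem}
\begin{proof}
For $E=\mathcal O_M$ take $R=M$. Clearly $1\in E$, and (E1) holds as $M\ge C$. If $\gamma(t)\in N_M(Go)$, then (E2) holds with $t_\pm=t$ and $h=1$. Otherwise let $(t_-,t_+)$ be the component of $t$ in the complement of $\gamma^{-1}(N_M(Go))$. Choose $ao$ and $aho$ within distance $M$ of $\gamma(t_-)$ and $\gamma(t_+)$. Then $h\in\mathcal O_M$.

In the cusp-uniform case, (E1) follows from (c): remove a segment of length $\min\{R,|p|/2\}$ from each end of $[o,po]$. If $\gamma(t)$ is in no horoball, then (E2) holds with $h=1$ by (a). If $\gamma(t)\in g'U_i$, let $(t_-,t_+)$ be the component of $t$ in $\gamma^{-1}(g'U_i)$. By (b), the points $\gamma(t_\pm)$ are within $R$ of $g'p_\pm o$ for some $p_\pm\in P_i$. Take $a=g'p_-$ and $h=p_-^{-1}p_+$.
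\end{proof}

The following comparison transfers our results to horoballs, and is not used otherwise.

\begin{lem}\label{horo}
For a cusp-uniform action with $\mathbb U\ne\emptyset$, let $H(n)$ be the number of $U\in\mathbb U$ with $d(o,U)\le n$. Then $N(n-K_0)\prec H(n)\prec N(n+K_0)$ for some $K_0$.
\end{lem}
\begin{proof}
Along a ray ending at the center of $U$, the horofunction of $U$ increases at unit speed up to a bounded error. So a ray from $o$ to this center enters $U$ at a point $x_U\in Z\cap\partial U$ with $d(o,x_U)=d(o,U)+O(1)$. By hyperbolicity, $x_U$ is well defined up to a bounded error. By (b), $U=gU_i$ with $|g|\le d(o,U)+O(1)$. This is the upper bound.

Now fix two horoballs of $\mathbb U$ with distinct centers. For each $g$, hyperbolicity shows that one of them, say $V$, has a center whose Gromov product with $g^{-1}o$ at $o$ is uniformly bounded. A ray from $g^{-1}o$ to that center passes uniformly close to $o$, and hence enters $V$ uniformly close to $o$. Thus $d(go,x_{gV})=O(1)$. By properness the map $g\mapsto gV$ has bounded fibers, and $d(o,gV)\le|g|+O(1)$.
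\end{proof}

\section{Excursion decomposition}\label{Srenewal}

In this section we show that, for each time $t$, a group element is essentially the same thing as a triple: a past, an excursion in progress at time $t$, and a future. With $R$ from Lemma \ref{excursion}, fix an integer
$$K\ge\max\{4R+3,\ 2D,\ \Delta_0\}.$$

\subsection{Cutting and gluing}

\begin{lem}[Cutting]\label{cut}
For $g\in G$ and an integer $t\in[0,\|g\|]$, we can write $g=ahb$ with $h\in E$ and
$$\|a\|\le t+K,\qquad\|a\|+\|h\|\ge t-K,\qquad\|a\|+\|h\|+\|b\|\le\|g\|+K.$$
\end{lem}
\begin{proof}
Apply (E2) at time $\min\{t,|g|\}$ and put $b=(ah)^{-1}g$. Then $|a|\le t_-+R$, $|h|\le t_+-t_-+2R$, $|b|\le|g|-t_++R$ and $|a|+|h|\ge t_+-R$.
\end{proof}

\begin{lem}[Gluing]\label{glue}
For an integer $t\ge0$, consider the map $(a,h,b)\mapsto g=(a\star h)\star b$ on the triples in $G\times E\times G$ with $\|a\|\le t\le\|a\|+\|h\|$. Then $\|g\|\le\|a\|+\|h\|+\|b\|+K$, and the size of the fibers is bounded independently of $g$ and $t$.
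\end{lem}
\begin{proof}
Lemma \ref{extension}(2) gives the length bound, and shows that the fibers are finite. Fix $g$ and a geodesic $\gamma$ from $o$ to $go$. Take a triple in the fiber of $g$, and write $a'=a\star h=a\tau h$.

By Lemma \ref{extension}(1) for the pair $(a',b)$, the geodesic $\gamma$ contains a point $x\in B(a'o,r)$ and a barrier in $B(a'o,D)$. The same statement for the pair $(a,h)$, applied to the part of $\gamma$ from $o$ to $x$, gives a barrier of $\gamma$ in $B(ao,D)$. Let $\alpha$ and $\omega$ be the starting times of the barriers near $ao$ and $a'o$, respectively. Both barriers have length at most $2D$, and
\begin{equation}\label{straddle}
\alpha\le t+D,\qquad\omega\ge t-2D-2.
\end{equation}

Put $R'=R+2D$ and $W=3R'+16C+2D$. Translate by $a\tau$ the geodesic that (E1) provides for $h$. It then joins $B(\gamma(\alpha),R')$ to $B(\gamma(\omega),R')$, and has no interior point in $N_C(Go)$. By Lemma \ref{persist},
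\begin{equation}\label{nobarrier}
\text{no barrier of $\gamma$ of length at most $2D$ starts in }(\alpha+W,\omega-W).
\end{equation}

Let $(\alpha_0,\omega_0)$ be the times of a triple in the fiber with smallest $\alpha$. Apply \eqref{nobarrier} to this triple. Every triple in the fiber then has $\alpha\le\alpha_0+W$ or $\alpha\ge\omega_0-W$. By \eqref{straddle},
$$\alpha\in[\alpha_0,\alpha_0+W]\cup[t-2D-2-W,\ t+D].$$
In the same way, if $\omega_1$ is the largest value of $\omega$ in the fiber, then every triple has
$$\omega\in[\omega_1-W,\omega_1]\cup[t-2D-2,\ t+D+W].$$
Hence each of $ao$ and $a'o$ lies in one of two balls of bounded radius determined by the fiber. By properness there are boundedly many pairs $(a,a')$. Each pair leaves at most three choices for $h$ and three for $b$.
\end{proof}

\subsection{Renewal inequalities}
It is convenient to count on spheres first. Put
$$u^\circ_n=e^{-\delta n}\sharp G_n,\qquad f^\circ_n=e^{-\delta n}\sharp E_n,\qquad\epsilon_n=e^{-\delta n},$$
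and define $\bar f^\circ,\hat f^\circ$ from $f^\circ$ as $\bar f,\hat f$ were defined from $f$. Then $u=u^\circ*\epsilon$ and $f=f^\circ*\epsilon$. Furthermore,
\begin{equation}\label{smooth}
u*\epsilon\asymp u,\qquad\bar f^\circ\le\bar f\prec\bar f^\circ*\epsilon,\qquad\hat f^\circ\le\hat f\le\hat f^\circ*\epsilon*\epsilon.
\end{equation}
The first relation says that $\sum_{k\le n}N(k)\asymp N(n)$, which follows from Lemma \ref{super}. The second follows from $(1-e^{-\delta})\bar f_n=\bar f^\circ_n+\sum_{i<n}f_i^\circ\epsilon_{n-i}$. The third uses $(\epsilon*\epsilon)_k=(k+1)\epsilon_k$ and $n+1\le(n-k+1)(k+1)$ for $0\le k\le n$. Summing the second relation gives $m_n\asymp\sum_{j\le n}\bar f_j^\circ$, which is \eqref{mE}. We also record that
\begin{equation}\label{step}
u_n\le e^\delta u_{n+1},\qquad f_n\le e^\delta f_{n+1},\qquad0<f_n\le u_n.
\end{equation}

\begin{prop}\label{renewal}
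The following hold.
\begin{itemize}
\item[(R0)] $u_iu_j\prec u_{i+j+K}$.
\item[(R1)] $u*\bar f\prec1$. If $G$ is of divergent type, then $u*\bar f\asymp1$.
\item[(R2)] $(u*\hat f*u)_n\prec(n+1)u_{n+K}$ and $(n+1)u_n\prec(u*\hat f*u)_{n+K}$.
\item[(R3)] Uniformly for $t\ge K$ and $n\ge t+K$,
$$u_n\prec\sum_{k=t-K}^{n+K}q_t(k)\,u_{n+K-k},\qquad\text{where }\ q_t(k)=\sum_{i\le\min\{k,t+K\}}u_if_{k-i}.$$
\end{itemize}
In particular, by \emph{(R1)} at $n=0$, the sequence $f$ is summable.
\end{prop}
\begin{proof}
\textbf{(R0)} is contained in Lemma \ref{super}.

\textbf{(R1).} For $\delta<s\le\delta+1$, the series $\Theta(s)=\sum_ge^{-s\|g\|}$ converges. Lemma \ref{glue} gives, uniformly in $s$ and $t$,
$$\Theta(s)\sum_{i\le t\le i+j}\sharp G_i\,\sharp E_j\,e^{-s(i+j)}\prec\Theta(s).$$
Cancel $\Theta(s)$ and let $s$ decrease to $\delta$. We get $u^\circ*\bar f^\circ\prec1$. By \eqref{smooth}, $u*\bar f\prec u^\circ*\bar f^\circ*\epsilon*\epsilon\prec1$.

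In the other direction, Lemma \ref{cut} gives
\begin{equation}\label{tail}
\sum_{\|g\|\ge t}e^{-s\|g\|}\prec\Theta(s)\sum_{i\le t+K}u_i\,\bar f_{\max\{t-K-i,0\}}\prec\Theta(s)\,(u*\bar f)_{t+K}.
\end{equation}
The last step uses $\bar f_k\le e^\delta\bar f_{k+1}$, which follows from \eqref{step}. If $G$ is of divergent type, then for fixed $t$ the left side divided by $\Theta(s)$ tends to $1$ as $s\to\delta$. So $(u*\bar f)_n\succ1$ for $n\ge K$. The finitely many remaining terms are positive.

\textbf{(R2).} Let $\mathcal Q(n)$ be the set of $(a,h,b,t)\in G\times E\times G\times\mathbb Z$ with
$$\|a\|+\|h\|+\|b\|\le n,\qquad\|a\|\le t\le\|a\|+\|h\|.$$
By \eqref{smooth},
$$e^{-\delta n}\,\sharp\mathcal Q(n)=(u^\circ*\hat f^\circ*u)_n\asymp(u*\hat f*u)_n.$$
Applying Lemma \ref{glue} for each $t\in[0,n]$ gives $\sharp\mathcal Q(n)\prec(n+1)N(n+K)$.

Conversely, consider the pairs $(g,t)$ with $t$ an integer and $0\le t\le\|g\|\le n$. At least half of the elements with $\|g\|\le n$ have $\|g\|>n-\Delta_0$, so there are $\succ(n+1)N(n)$ pairs. Send $(g,t)$ to $(a,h,b,t')$, where $g=ahb$ is given by Lemma \ref{cut} and $t'$ is the point of $[\|a\|,\|a\|+\|h\|]$ closest to $t$. Since $|t-t'|\le K$, this map into $\mathcal Q(n+K)$ is at most $(2K+1)$-to-one.

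\textbf{(R3).} As $n\ge t+\Delta_0$, at least $N(n)/2$ elements satisfy $t\le\|g\|\le n$. Decompose them by Lemma \ref{cut}, and count the triples according to $i=\|a\|$ and $k=\|a\|+\|h\|$.
\end{proof}

\section{Orbit growth functions}\label{Sgrowth}

\subsection{Averaged estimates}
Write $U_n=\sum_{i\le n}u_i$. Since $\bar f$ is positive and decreasing, $m$ is increasing and doubling. Also
$$m_n=\ell_n+(n+1)\bar f_{n+1}\ge\ell_n.$$

\begin{lem}\label{window}
Uniformly in $p,n\ge0$, we have $\sum_{i=p}^{p+n}u_i\prec(n+1)/m_n$. In particular $u\prec1$. If $G$ is of divergent type, then $U_n\asymp(n+1)/m_n$, and so $U$ is doubling.
\end{lem}
\begin{proof}
By (R1),
$$m_n\sum_{i=p}^{p+n}u_i\le\sum_{t=p}^{p+2n}(u*\bar f)_t\prec n+1.$$
In the divergent case we also have $n+1\prec\sum_{t\le n}(u*\bar f)_t\le U_nm_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{average}]
We have $\sum_{|g|\le n}e^{-\delta|g|}\asymp\sum_{i\le n}u_i^\circ\asymp U_n$, so the divergent case is Lemma \ref{window}. In the convergent case $u$ is summable, and \eqref{tail} holds at $s=\delta$. Summing it over $0\le t\le n$ gives
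$$\sum_g\big(1+\min\{\|g\|,n\}\big)e^{-\delta\|g\|}\prec U_{n+K}\,m_{n+K}\prec m_n.$$
The reverse inequality follows from \eqref{mE}, because $E\subset G$.
\end{proof}

\subsection{Pointwise estimates in the divergent case}
The lower bound needs a counting version of Schnirelmann's theorem. Its proof is the usual Fourier proof of the local limit theorem, with attention to uniformity.

\begin{lem}\label{basis}
Let $S\subset\mathbb N$ have positive lower density, and let $\chi=1_S*1_{\{0,1\}}$. There is an integer $\kappa\ge2$ such that $(\chi^{*\kappa})_n\succ n^{\kappa-1}$ for all large $n$.
\end{lem}
\begin{proof}
Choose $c\in(0,1]$ with $\sharp(S\cap[0,J])\ge cJ$ for all large integers $J$. Let $Z_J$ be the sum of a uniform point of $S\cap[0,J]$ and an independent uniform point of $\{0,1\}$. It takes values in $[0,J+1]$, and its atoms have mass at most $1/(cJ)$. So its mean $\mu_J$ and standard deviation $\sigma_J$ are both $\asymp J$. Moreover $0\le\mu_{J+1}-\mu_J\le2/c$.

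Let $\phi$ be the characteristic function of $Z_J-\mu_J$. We claim that, for some $c'>0$ depending only on $c$,
\begin{equation}\label{char}
|\phi(\theta)|\le\exp\big(-c'\min\{J^2\theta^2,1\}\big)\qquad(|\theta|\le\pi).
\end{equation}
We have $1-|\phi(\theta)|^2=\mathbb E(1-\cos\theta Z')$, where $Z'$ is the difference of two independent copies of $Z_J$. For $|\theta|\le1/J$ this is $\succ\theta^2\sigma_J^2$. Next let $\rho=c/12$ and $1/J\le|\theta|\le\rho$. At most $2J|\theta|\cdot3\rho/|\theta|=cJ/2$ integers $k$ with $|k|\le J+1$ have $\theta k$ within $\rho$ of $2\pi\mathbb Z$. Thus $1-|\phi(\theta)|^2\ge(1-\cos\rho)/2$. Finally, for $\rho\le|\theta|\le\pi$, the summand in $\{0,1\}$ gives $|\phi(\theta)|\le\cos(\rho/2)$. This proves \eqref{char}.

Take $\kappa$ large, and then $n$ large in terms of $\kappa$. Choose $J\asymp n/\kappa$ with $|\kappa\mu_J-n|\le2\kappa/c$. The probability that $\kappa$ independent copies of $Z_J$ sum to $n$ is
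$$p=\frac1{2\pi}\int_{-\pi}^\pi\phi(\theta)^\kappa e^{i\theta(\kappa\mu_J-n)}\,d\theta.$$
For $|\theta|\le\kappa^{-2/5}/J$, Taylor's formula shows that the integrand is
$$\exp\big(-\kappa\sigma_J^2\theta^2/2+O(\kappa^{-1/5})+O(\kappa/J)\big).$$
This range therefore contributes at least $c''/(J\sqrt\kappa)$, where $c''>0$ depends only on $c$. By \eqref{char} and Parseval's identity, the remaining range contributes at most $\exp(-c'(\kappa-2)\kappa^{-4/5})/(cJ)$ in absolute value. For a fixed large $\kappa$ we get $p\succ1/J$. Hence $(\chi^{*\kappa})_n\ge(2cJ)^\kappa p\succ n^{\kappa-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pointwise}(1)]
Put $w=\hat f*u$. The hypothesis and (R1) give $w\prec1$. By (R2), $(n+1)u_n\prec(u*w)_{n+K}\prec U_{n+K}$. So $u_n\prec1/m_n$ by Lemma \ref{window}.

Assume that $m_n\prec\ell_n$. Then $\sum_{k\le2n}w_k\ge\ell_nU_n\succ n$. As $w$ is bounded, the set $S=\{k:w_k\ge\eta\}$ has positive lower density for small $\eta>0$. By \eqref{step} we have $w_k\le e^\delta w_{k+1}$, so $w\succ1_S*1_{\{0,1\}}$. Convolving the first inequality of (R2) with $\hat f$ gives $(w*w)_n\prec(n+1)w_{n+K}$. By induction, for each fixed $\kappa$,
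$$(w^{*\kappa})_n\prec(n+1)^{\kappa-1}w_{n+(\kappa-1)K}.$$
Lemma \ref{basis} and the positivity of $w$ now give $w\succ1$. By (R2), $(n+1)u_{n+K}\succ(u*w)_n\succ U_n$. Hence $u_n\succ1/m_n$.

Conversely, assume that $u_n\succ1/m_n$. For large $n$, (R2) and Lemma \ref{window} give
$$\frac{n^2}{m_n}\prec\sum_{k\le n-K}(k+1)u_k\prec\sum_{k\le n}(u*\hat f*u)_k\le\ell_nU_n^2\prec\frac{n^2\ell_n}{m_n^2}.$$
So $m_n\prec\ell_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pointwise}(2)]
Since $f$ is doubling, we have $\hat f\prec\bar f$ and $(n+1)^2f_n\prec\ell_n$. It follows that $\ell_n$ and $\lambda_n:=\ell_n/m_n^2$ are doubling. In the sum $(u*\hat f*u)_n=\sum_{i+j+k=n}u_i\hat f_ju_k$, keep only the terms with $i,k\le n/3$. By (R2) we get $u_{n+K}\succ f_nU_n^2$. This is the lower bound.

For the upper bound, put $v_n=u_n/\lambda_n$ and $V_n=\max_{k\le n}v_k$. In each term of $(u*\hat f*u)_{n+K}$, one of the three indices is at least $(n+K)/3$. So (R2) yields
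$$(n+1)u_n\prec\hat f_nU_n^2+\ell_nU_n\lambda_nV_{n+K}.$$
Dividing by $(n+1)\lambda_n$, we find a constant $C_1$ with
$$v_n\le C_1+C_1\frac{\ell_n}{m_n}V_{n+K}.$$
We use this when $C_1\ell_n/m_n\le1/2$. For the other $n$, part (1) gives $v_n\prec m_n/\ell_n<2C_1$. Thus $V_n\le C_2+V_{n+K}/2$ for all $n$ and some constant $C_2$. Iterating, $V_n\le2C_2+2^{-j}V_{n+jK}$ for every $j$. Since $u\prec1$, we have $V_n\prec m_n^2\prec(n+1)^2$. Letting $j\to\infty$ gives $V_n\le2C_2$.
\end{proof}

\subsection{Pointwise estimates in the convergent case}

\begin{proof}[Proof of Theorem \ref{pointwise}(3)]
We know that $f\le u$. Let $C_0$ be the supremum in \eqref{subexp}, and let $C_1$ be the constant in (R3). The sequence $u*f$ is summable and dominates every $q_t$. So we can fix $t>2K$ with
$$\sum_{k\ge t-K}q_t(k)\le\frac1{8C_0C_1}.$$
By \eqref{step}, there is a constant $C_2$ with $q_t(k)\le C_2f_k$ for all $k$. By \eqref{subexp}, we can fix $T>t$ such that, for large $n$,
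$$C_1C_2\sum_{k=T}^{n+K-T}f_kf_{n+K-k}\le f_n/4.$$

Let $V=\max_{j<n}u_j/f_j$. All indices $n+K-k$ in (R3) are smaller than $n$, as $t>2K$. For large $n$ we have $f_{n+j}\le2C_0f_n$ whenever $|j|\le T+K$. Split the sum in (R3) into the ranges $k<T$, $T\le k\le n+K-T$ and $k>n+K-T$. This gives
$$u_n\le\tfrac14Vf_n+\tfrac14Vf_n+2C_0C_1C_2U_Tf_n.$$
By induction, $u_n/f_n$ is bounded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{table}]
The sequence $f$ is doubling and summable, so $\beta\ge0$. The convergent case is Theorem \ref{pointwise}(3). In the divergent case we use Karamata's theorem on sums of regularly varying sequences \cite[\S1.5]{BGT}.

If $\beta>0$, then $\bar f\asymp\hat f$, so $m_n\asymp\ell_n\asymp\sum_{k=1}^nk^{-\beta}L(k)$. Theorem \ref{pointwise}(1) gives the first three cases. If $\beta=0$, then $\ell_n\asymp n^2f_n$ and $m_n\asymp n\bar f_n$. Theorem \ref{pointwise}(2) gives $u_n\asymp f_n/\bar f_n^{\,2}$, which is the last case. In all cases $u$ is doubling, so the claim on horoballs follows from Lemma \ref{horo}.
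\end{proof}

\begin{rem}
Theorem \ref{pointwise}(1) also applies under hypotheses of the type used in \cite{Vid}, namely $\bar f_n\asymp n^{-\beta}L(n)$ and $f_n\prec n^{-1-\beta}L(n)$ with $\beta>0$. Indeed, for a small fixed $\theta>0$ and large $n$ we have $\ell_n\ge\theta n(\bar f_{\lceil\theta n\rceil}-\bar f_n)\succ n\bar f_n$, so $m_n\prec\ell_n$.
\end{rem}

\section{Sumsets of radii}\label{Ssumset}

If $G$ is of divergent type and the DOP condition fails, Lemma \ref{window} shows that $u$ tends to zero on average. It remains to exclude a sparse set of radii at which $u$ is large. We show that such a set would have small sumsets, and that this is incompatible with being sparse.

\begin{prop}\label{decay}
If $G$ is of divergent type and $m_n\to\infty$, then $u_n\to0$.
\end{prop}
\begin{proof}
By divergence and Lemma \ref{window},
\begin{equation}\label{sparse}
U_T\to\infty\quad\text{and}\quad U_T/T\to0\qquad(T\to\infty).
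\end{equation}
Suppose that $u_n\ge\varepsilon>0$ for infinitely many $n$. Take such an $n$ and put $\nu=n+K$. The implied constants below may depend on $\varepsilon$, but not on $n$.

\textbf{Step 1: a large set of radii.} Let $w=\hat f*u$. By (R2) and Lemma \ref{window},
$$\nu\prec\sum_{i\le\nu}u_iw_{\nu-i},\qquad\sum_{k\le\nu}w_k\le\ell_\nu U_\nu\prec\nu,\qquad\max_{k\le\nu}w_k\prec\ell_\nu\le m_\nu.$$
So for a small $\eta>0$ independent of $n$, the terms with $u_i<\eta$ make up at most half of the first sum. Hence the set $A=\{0\le i\le\nu:u_i\ge\eta\}$ satisfies
\begin{equation}\label{large}
\sharp A\succ\nu/m_\nu\asymp U_\nu.
\end{equation}

\textbf{Step 2: its sumsets are small.} By (R0), $u\succ1$ on $A+A+K$ and on $A+A+A+2K$. As $U$ is doubling, \eqref{large} gives
$$\sharp(A+A),\ \sharp(A+A+A)\prec U_{3\nu+2K}\prec\sharp A.$$
Put $\mathcal D=A-A$. Write each $x\in A+\mathcal D$ in one way as $y_x-z_x$, with $y_x\in A+A$ and $z_x\in A$. The map $(x,i)\mapsto(y_x+i,z_x+i)$ is an injection of $(A+\mathcal D)\times A$ into $(A+A+A)\times(A+A)$; this is Ruzsa's triangle inequality \cite{TV}. Therefore
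\begin{equation}\label{small}
\sharp(A+\mathcal D)\prec\sharp A.
\end{equation}

\textbf{Step 3: the differences at each scale.} We claim that, uniformly for integers $1\le T\le\nu$,
\begin{equation}\label{differences}
\sharp(\mathcal D\cap[0,T])\asymp U_T.
\end{equation}
Choosing points from left to right, we find $A_T\subset A$ such that the intervals $[p,p+T]$, $p\in A_T$, are disjoint and cover $A$. By Lemma \ref{window}, each of them contains $\prec U_T$ points of $A$. With \eqref{small} we get
$$\sharp A_T\cdot\sharp(\mathcal D\cap[0,T])\le\sharp(A+\mathcal D)\prec\sharp A\prec\sharp A_T\cdot U_T.$$
On the other hand, (R0) and \eqref{large} give
$$\sharp A_T\cdot U_T\prec\sum_{p\in A_T}\sum_{j\le T}u_{p+j+K}\le U_{2\nu+K}\prec\sharp A\le\sharp A_T\cdot\sharp(\mathcal D\cap[0,T]).$$
The last inequality holds because $(A\cap[p,p+T])-p\subset\mathcal D\cap[0,T]$. This proves \eqref{differences}.

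\textbf{Step 4: disjoint translates.} Let $T\ge1$ be an integer. By \eqref{sparse} and \eqref{differences}, there are integers $T''>T'>T$, independent of $n$, with the following two properties whenever $\nu\ge T''$. First, $(T,T']$ contains $T$ consecutive integers outside $\mathcal D$. Second, $\mathcal D$ meets $(T',T'']$. The first element $b$ of $\mathcal D$ after those $T$ integers then satisfies
$$T<b\le T'',\qquad[b-T,b-1]\cap\mathcal D=\emptyset.$$

Define $T_0=1$ and $T_j=T_{j-1}''$. Given $k$, take $n$ so large that $\nu\ge T_k$. We obtain elements $b_1,\dots,b_k\in\mathcal D$ with $T_{j-1}<b_j\le T_j$ and $[b_j-T_{j-1},b_j-1]\cap\mathcal D=\emptyset$. For $i<j$ we have $1\le b_i\le T_{j-1}$, so $b_j-b_i\notin A-A$. The sets $A+b_j$ are thus pairwise disjoint, and
$$k\cdot\sharp A\le\sharp(A+\mathcal D).$$
For large $k$ this contradicts \eqref{small}.
\end{proof}

\section{Proof of the main theorem}\label{Smain}

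We now prove Theorem \ref{main}.

\subsection{Direction $(1)\Rightarrow(2)$}
Lemma \ref{window} gives $u\prec1$. By (R1), there is $c>0$ with $\sum_{k\le n}\bar f_ku_{n-k}\ge c$ for all $n$. The DOP condition says that $\bar f$ is summable, by \eqref{mE}. So for some $k_0$ independent of $n$, the terms with $k>k_0$ contribute at most $c/2$. By \eqref{step},
$$c/2\le u_n\sum_{k\le k_0}e^{\delta k}\bar f_k.$$
Thus $u\asymp1$.

\subsection{Directions $(2)\Rightarrow(3)\Rightarrow(4)$}
For any $r,\Delta>0$, an element $g'\in\Omega_r(go,n,\Delta)$ satisfies $|g^{-1}g'|\le n+\Delta+2r$. Hence
$$\sharp\Omega_r(go,n,\Delta)\le N(n+\Delta+2r).$$
This proves $(3)\Rightarrow(4)$, and also the upper bound in $(2)\Rightarrow(3)$.

For the lower bound, take $r$ from Lemma \ref{extension} and $\Delta=\Delta_0+D$. The map $b\mapsto g\star b$ is at most three-to-one, and it sends $\{b:n-\Delta_0<|b|\le n\}$ into $\Omega_r(go,n,\Delta)$. By Lemma \ref{super}, $\sharp\Omega_r(go,n,\Delta)\ge N(n)/6$.

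\subsection{Direction $(4)\Rightarrow(1)$}
If $G$ is of convergent type, then $u=u^\circ*\epsilon$ is summable, so $u_n\to0$. If $G$ is of divergent type and the DOP condition fails, then $m_n\to\infty$ by \eqref{mE}, and $u_n\to0$ by Proposition \ref{decay}. In both cases (4) fails. \qed

\end{document}
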